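\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ddd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\spec}{spec}
\newcommand{\spece}{\spec_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oprob}[theorem]{Open problem}

\title[Optimal critical shells]{Optimal surfaces for Dirac operators with critical shell interactions: existence and loss of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A critical shell interaction adds an interval to the essential spectrum of the three-dimensional Dirac operator. Its length is proportional to the maximal difference of the principal curvatures of the shell, and Benhellal and Pankrashkin asked which smooth surfaces of given area and genus $g\ge1$ minimize it. We show that for $g\ge2$ no smooth surface does, not even locally. On the other hand, for every $g\ge1$ the infimum of the geometric problem is attained by a $C^{1,\alpha}$ surface of genus $g$, possibly with self-contact. The optimal length grows like $\sqrt g$, with a constant strictly larger than the one given by the Willmore energy. In genus one we reduce the question of smoothness to tori whose principal curvatures have a constant difference.
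\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the $4\times4$ Dirac matrices, and let $H_0=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator of mass $m\in\rr$ in $L^2(\rr^3,\cc^4)$. By a \emph{shell} we mean a connected closed $C^\infty$ surface $\Sigma$ embedded in $\rr^3$. We write $|\Sigma|$ for its area, $\nu$ for its outer unit normal and $\kappa_1,\kappa_2$ for its principal curvatures. For $\ep,\mu\in\rr$ the operator
\[
H=H_0+(\ep+\mu\beta)\delta_\Sigma
\]
describes an electrostatic and a Lorentz scalar interaction concentrated on $\Sigma$. It acts as the free operator away from $\Sigma$, on the maximal domain of spinors whose inner and outer traces $\psi_+$ and $\psi_-$ satisfy
\[
i(\alpha\cdot\nu)(\psi_+-\psi_-)+\tfrac12(\ep+\mu\beta)(\psi_++\psi_-)=0.
\]
These operators go back to \cite{DES} for spheres and to \cite{AMV} for general surfaces.

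The interaction leaves the essential spectrum unchanged unless $\ep^2-\mu^2=4$. In this \emph{critical} case $H$ is still self-adjoint \cite{BH,Ben,OV}, but new essential spectrum appears. For the two-dimensional analogue it is a single point \cite{BHOP}. In three dimensions Benhellal and Pankrashkin \cite[Thm.~1]{BP} proved that
\begin{equation}\label{eq-bp}
\begin{gathered}
\spece H=\big(-\infty,-|m|\big]\cup\big[|m|,\infty\big)\cup J_\Sigma,\\
J_\Sigma=-\frac{m\mu}{\ep}+\Big[-\frac{A_\Sigma}{2|\ep|},\frac{A_\Sigma}{2|\ep|}\Big],
\qquad A_\Sigma:=\max_\Sigma|\kappa_1-\kappa_2|.
\end{gathered}
\end{equation}
It was recently shown in \cite{BBHP} that if the system is confined to a bounded domain containing $\Sigma$, then $J_\Sigma$ is the whole essential spectrum.

The interval $J_\Sigma$ collapses to a point only for round spheres. This led to the question \cite[Open problem~2]{BP} of finding the shells of prescribed area and genus $g\ge1$ for which $A_\Sigma$ is smallest. By scaling, one has to study
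\[
F(\Sigma):=A_\Sigma^2\,|\Sigma|,\qquad
\Lambda_g:=\inf\{F(\Sigma):\ \Sigma\text{ is a shell of genus }g\}.
\]
To our knowledge, the only general result on this problem is the bound
\begin{equation}\label{eq-old}
\Lambda_g\ge 8\pi^2+16\pi(g-1),
\end{equation}
deduced in \cite[Remark~3]{BP} from the solution of the Willmore conjecture \cite{MN}. It is also noted there that no shell attains this bound.

It turns out that the problem has to be posed in a slightly larger class. Let $M$ be the connected closed orientable surface of genus $g$. A \emph{generalized shell} of genus $g$ is a $C^1$ immersion $f:M\to\rr^3$ with the following properties:
\begin{itemize}
\item each point of $M$ has a neighborhood which $f$ maps onto the graph of a $W^{2,8}$ function, in suitable Cartesian coordinates;
\item $A_f:=\|\kappa_1-\kappa_2\|_{L^\infty(M)}$ is finite;
\item $f$ is a $C^1$ limit of embeddings.
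\end{itemize}
The last condition allows the surface to touch itself. The exponent $8$ is chosen for convenience. We put $F(f):=A_f^2|f|$, where $|f|$ is the area of the induced metric, and we say that $f$ is of class $C^k$ or $W^{2,p}$ if its local graph functions are. Our main result is as follows.

\begin{theorem}\label{main}
Let $g\ge1$.
\begin{itemize}
\item[(a)] The functional $F$ attains its minimum on the generalized shells of genus $g$, and this minimum equals $\Lambda_g$. Every minimizing sequence of shells has a subsequence which, after translations, dilations and reparametrizations, converges in $C^1$ to a minimizer. The limit is of class $W^{2,p}$ for all $p<\infty$.
\item[(b)] If $g\ge2$, then no minimizer is of class $C^4$. In particular, $F(\Sigma)>\Lambda_g$ for every shell $\Sigma$ of genus $g$. If $g=1$, then $|\kappa_1-\kappa_2|$ is constant on any minimizer of class $C^4$, and no smooth embedded torus of revolution is a minimizer.
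\item[(c)] There are absolute constants $\delta>0$ and $C>0$ such that
\[
(16\pi+\delta)(g-1)\le\Lambda_g\le 24\pi g+C\sqrt g.
\]
\end{itemize}
\end{theorem}

Thus for every $g\ge2$ the question of \cite{BP} has a negative answer, and the reason is a loss of smoothness: the topology of minimizing sequences does not degenerate. Part (c) shows that \eqref{eq-old} has the right order of growth but not the right constant. In spectral terms we obtain:

\begin{corollary}\label{cor}
Let $\ep^2-\mu^2=4$, $S>0$ and $g\ge1$, and consider the shells of genus $g$ and area $S$.
\begin{itemize}
\item[(i)] The infimum of the length of $J_\Sigma$ is $|\ep|^{-1}\sqrt{\Lambda_g/S}$.
\item[(ii)] If $g\ge2$, then for each of these shells $J_\Sigma$ can be made strictly smaller by an arbitrarily $C^\infty$-small deformation preserving the total area.
\item[(iii)] For $m\ne0$, one of these shells satisfies $\spece H\ne\rr$ if and only if $\Lambda_g<4m^2(|\ep|+|\mu|)^2S$.
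\end{itemize}
\end{corollary}

The difficulty in (a) and (c) is that $F$ gives no direct control of the mean curvature. We overcome it by the following estimate, in which $|\II|^2=\kappa_1^2+\kappa_2^2$.

\begin{theorem}\label{thm-curv}
For each $p\in(2,\infty)$ there is a constant $C_p$, depending on $p$ only, such that every shell $\Sigma$ of positive genus satisfies
\[
\int_\Sigma|\II|^p\ddd s\le C_p\,A_\Sigma^p\,|\Sigma|.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm-curv} is related to the stability theory of nearly umbilical surfaces \cite{DM,DG,Resh}, where one shows that a surface with small trace-free curvature is close to a sphere. Our proof uses this principle at small scales, so that no smallness assumption and no bound on the area or the genus is needed. The closest variational problem we know is the minimization of the supremum of the \emph{mean} curvature among spheres of given area, studied by Gallagher and Moser \cite{GM}.

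If $F$ is replaced by $\int_\Sigma(\kappa_1-\kappa_2)^2\ddd s$, one obtains the Willmore problem. It has smooth minimizers in every genus \cite{BK,Simon}, and its infimum is $16\pi g+O(1)$, see \cite{KLS}. By Theorem \ref{main} both properties fail for $F$.
\end{remark}

In genus one Theorem \ref{main} provides a minimizer, but we have not been able to decide whether it is smooth. By (b), what remains is the following question.

\begin{oprob}
Is there a smooth embedded torus with constant $\kappa_1-\kappa_2$ which attains $\Lambda_1$?
\end{oprob}

The paper is organized as follows. Section \ref{sec-prep} collects local formulas and shows that generalized shells can be smoothed with an arbitrarily small increase of $F$. In Section \ref{sec-curv} we prove Theorem \ref{thm-curv} by a blow-up argument and deduce part (a) of Theorem \ref{main}. Part (b) and Corollary \ref{cor} are proved in Section \ref{sec-smooth}, and part (c) in Section \ref{sec-genus}.

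\section{Preparations for the proof}\label{sec-prep}

Throughout the text we use the notation
\[
a:=|\kappa_1-\kappa_2|,\qquad h:=\tfrac12(\kappa_1+\kappa_2),\qquad K:=\kappa_1\kappa_2=h^2-\tfrac14a^2,
\]
and $D_r$ is the open disk of radius $r$ centered at $0\in\rr^2$.

For the graph of a function $u$ put $W:=\sqrt{1+|\nabla u|^2}$ and $G:=I+\nabla u\otimes\nabla u$. The principal curvatures are the eigenvalues of the symmetric matrix $W^{-1}G^{-1/2}(D^2u)G^{-1/2}$. Its trace and its trace-free part give
\begin{equation}\label{eq-graph}
2hW=\sum_{i,j}G^{ij}(\nabla u)\,\partial_i\partial_ju,\qquad a=\big|P(\nabla u)D^2u\big|.
\end{equation}
Here $(G^{ij})=G^{-1}$, and $P(\xi)$ is a linear map from symmetric matrices to $\rr^2$ which depends smoothly on $\xi\in\rr^2$. If $|\nabla u|\le1$, then $|\II|$ and $|D^2u|$ are comparable.

We will use twice the classical identity of Ricci:
\begin{equation}\label{eq-ricci}
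\Delta\log a^2=-a^2\quad\text{at the non-umbilical points of a minimal surface,}
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator. Indeed, in a conformal coordinate with metric $e^{2\phi}|\mathrm{d}z|^2$ one has $a=|q|e^{-2\phi}$ with $q$ holomorphic, and hence $\Delta\log a^2=-4\Delta\phi=4K=-a^2$.

We also need Langer's compactness theorem \cite{Langer}, see also \cite[Thm.~1.1]{Br}, in the following special case.

\begin{lemma}\label{lem-langer}
Let $p>2$, and let $\Sigma_n$ be shells of genus $g$ passing through the origin, with $|\Sigma_n|$ and $\int_{\Sigma_n}|\II|^p\ddd s$ bounded. Then, along a subsequence, there are $C^1$ diffeomorphisms $f_n:M\to\Sigma_n$ which converge in $C^1(M,\rr^3)$ to an immersion.
\end{lemma}

Note that the finitely many sheets of a generalized shell through a given point of $\rr^3$ have a common tangent plane there, since a transversal intersection would persist for the approximating embeddings.

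The next lemma shows that passing to generalized shells does not lower the infimum. Some care is needed, because $h$ may be unbounded and because sheets in contact must not cross when they are smoothed.

\begin{lemma}\label{lem-smoothing}
Every generalized shell $f$ of genus $g$ satisfies $F(f)\ge\Lambda_g$.
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing operators.} Take a point of $f(M)$ as the origin and the common tangent plane there as the horizontal plane. For small $r$ the preimage of $D_{4r}\times(-4r,4r)$ consists of finitely many sheets, each mapped onto the graph over $D_{4r}$ of a function $u$ with $|u|<r$ and $|\nabla u|<\frac12$. Put $Q:=D_{3r}\times(-3r,3r)$. If an immersion $\varphi$ is close to $f$ in $C^1$, then $\varphi^{-1}(Q)$ also consists of graphs over $D_{3r}$, with $|u|<2r$ and $|\nabla u|<1$.

By compactness we find finitely many such cylinders $Q_1,\dots,Q_l$, with parameters $r_1,\dots,r_l$, and compact sets $M_1,\dots,M_l$ covering $M$, such that $\varphi(M_j)$ lies in the part of $Q_j$ over $D_{r_j}$ for all $\varphi$ close to $f$. Choose $\chi_j\in C_c^\infty(D_{2r_j})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $D_{r_j}$. Let $\eta_\tau\ge0$ be a standard mollifier supported in $D_\tau$, with $\tau<\min_j r_j$. Define $T_j\varphi$ by moving the points of $\varphi^{-1}(Q_j)$ vertically, so that each graph function $u$ is replaced by
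\[
\tilde u:=(1-\chi_j)u+\chi_j\,(\eta_\tau*u).
\]
The map $T_j$ is continuous in $C^1$. It sends embeddings to embeddings, because disjoint graphs over a disk are strictly ordered and $u_1<u_2$ implies $\tilde u_1<\tilde u_2$.

\emph{Step 2: estimates.} Put $f^0:=f$ and $f^j:=T_jf^{j-1}$. We claim that for small $\tau$, with constants independent of $\tau$, the immersion $f^j$ satisfies
\begin{gather}
\|f^j-f\|_{C^1}\le C\tau^{3/4},\qquad \|\II\|_{L^8}\le C,\label{eq-s1}\\
|\II|\le C\tau^{-1/4}\quad\text{a.e. on }M_1\cup\dots\cup M_j,\label{eq-s2}\\
a\le A_f+C\tau^{3/4}|\II|+C\tau^{1/2}\quad\text{a.e. on }M.\label{eq-s3}
\end{gather}
This is clear for $j=0$. Assume it for $j-1$, let $u$ be a graph function of $f^{j-1}$ in $Q_j$, and write $\chi=\chi_j$. By \eqref{eq-s1} the function $u$ is bounded in $W^{2,8}$. The inequalities of Morrey and H\"older give
\begin{gather*}
|\nabla\tilde u(y)-\nabla u(y')|\le C\tau^{3/4}\ \text{ for }|y-y'|\le\tau,
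\qquad \chi\,\big(\eta_\tau*|D^2u|\big)\le C\tau^{-1/4},\\
D^2\tilde u=(1-\chi)D^2u+\chi\,(\eta_\tau*D^2u)+O(\tau^{3/4}),
\end{gather*}
with a uniform remainder. These imply \eqref{eq-s1} and \eqref{eq-s2} for $j$.

Now apply $P(\nabla\tilde u(y))$ to the last formula. In the first two terms replace it by the value of $P(\nabla u)$ at the point where $D^2u$ is evaluated. By \eqref{eq-graph} and the induction hypothesis,
\begin{align*}
\tilde a&\le(1-\chi)\big(a+C\tau^{3/4}|D^2u|\big)+\chi\,\eta_\tau*\big(a+C\tau^{3/4}|D^2u|\big)+C\tau^{3/4}\\
&\le A_f+C\tau^{3/4}(1-\chi)|D^2u|+C\tau^{1/2}.
\end{align*}
Since $(1-\chi)|D^2u|\le|D^2\tilde u|+C\tau^{-1/4}$, this proves \eqref{eq-s3} for $j$. Taking $j=l$ we obtain $A_{f^l}\le A_f+C\tau^{1/2}$, and hence $F(f^l)\le F(f)+C\tau^{1/2}$.

\emph{Step 3: embedded approximations.} Fix $\tau$, and let $f_n\to f$ in $C^1$ be embeddings. For large $n$ the maps $f_n^j:=T_j\cdots T_1f_n$ are embeddings, and $f_n^j\to f^j$ in $C^1$. Near $M_j$ their graph functions are convolutions with $\eta_\tau$, so they are smooth and converge in $C^\infty$. This local property does not depend on the coordinates in which a sheet is written as a graph, and it is preserved by $T_{j+1},\dots,T_l$. Therefore the surfaces $f_n^l(M)$ are shells of genus $g$, and $F(f_n^l(M))\to F(f^l)$. We conclude that $\Lambda_g\le F(f)+C\tau^{1/2}$ and let $\tau\to0$.
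\end{proof}

\section{Curvature estimate and existence of minimizers}\label{sec-curv}

Let $\Sigma$ be a shell and $x\in\Sigma$. Use Cartesian coordinates centered at $x$ with third axis $\nu(x)$. A \emph{chart of radius $r$ at $x$} is a smooth function $u$ on $D_r$ with $u(0)=0$ and $|\nabla u|\le1$ whose graph lies in $\Sigma$. Denote by $B(x,s)$ the intrinsic ball in $\Sigma$. If such a chart exists and $s\le r$, then $B(x,s)$ contains the graph over $D_{s/\sqrt2}$ and is contained in the graph over $D_s$. In particular,
\begin{equation}\label{eq-ball}
\tfrac12\pi s^2\le|B(x,s)|\le\sqrt2\,\pi s^2.
\end{equation}

\begin{lemma}\label{lem-local}
Let $u$ be a chart of radius $r$ on a shell with $A_\Sigma\le1$, and put $N:=\nabla u/W$. Then
\begin{equation}\label{eq-N}
\|DN-hI\|\le a
\end{equation}
pointwise, and $\|u\|_{W^{2,p}(D_{r/2})}\le C(p,r)$ for every $p\in(2,\infty)$.
\end{lemma}

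\begin{proof}
The vector $N$ is the horizontal part of $-\nu$, so $DN$ is the matrix of the Weingarten map $-\mathrm{d}\nu$ in the graph coordinates. It is self-adjoint with respect to $G$, with eigenvalues $h\pm a/2$. As $I\le G\le2I$, we obtain \eqref{eq-N}.

Regard $N$ as the complex function $N_1+iN_2$. A multiple of the identity in $DN$ does not contribute to $\bar\partial N$, so $|\bar\partial N|\le a\le1$. Moreover, $|N|^2\le\frac12$. The interior $L^p$ estimate for $\bar\partial$ bounds $N$ in $W^{1,p}(D_{r/2})$, and it remains to use $\nabla u=N/\sqrt{1-|N|^2}$.
\end{proof}

The main point is that in positive genus the radius of the charts has a universal lower bound.

\begin{lemma}\label{lem-radius}
There is an absolute constant $r_0>0$ such that every shell of positive genus with $A_\Sigma\le1$ has a chart of radius $r_0$ at each of its points.
\end{lemma}

\begin{proof}
Let $r(x)$ be the supremum of the radii of the charts at $x$. On each shell its infimum is positive and finite. If the lemma fails, then after rescaling we find shells $\Sigma_n$ of positive genus and points $x_n\in\Sigma_n$ with
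\[
A_{\Sigma_n}\to0,\qquad \inf_{\Sigma_n}r=\tfrac32,\qquad r(x_n)<2.
\]

We first prove the following assertion.
\begin{itemize}
\item[$(*)$] Given points $z_n\in\Sigma_n$ along any subsequence, there are a further subsequence and a number $k\in\rr$ such that the oscillation of $x\mapsto\nu_n(x)+kx$ on $B(z_n,\frac12)$ tends to zero.
\end{itemize}
By Lemma \ref{lem-local} a subsequence of the charts of radius $1$ at $z_n$ converges on $D_{1/2}$, in $C^1$ and weakly in $W^{2,4}$. By \eqref{eq-N} the matrix $DN$ of the limit is a multiple of the identity almost everywhere. Thus $N$ is holomorphic with real derivative, so $DN=kI$ with a constant $k\in\rr$. This means that $\nu+kx$ is constant on the limit graph, which proves $(*)$.

Apply $(*)$ with $z_n=x_n$, fix the resulting subsequence and the number $k$, and put $\Phi_n(x):=\nu_n(x)+kx$. We claim that
\begin{equation}\label{eq-osc}
\sup_{B(x_n,R)}|\Phi_n-\Phi_n(x_n)|\to0\quad\text{for every }R>0.
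\end{equation}
This holds for $R=\frac12$. Suppose that it holds for some $R\ge\frac12$ but not for $R+\frac14$. Then along a subsequence there are $y_n\in B(x_n,R+\frac14)$ with $|\Phi_n(y_n)-\Phi_n(x_n)|$ bounded away from zero. Choose $z_n\in B(x_n,R-\frac18)$ at distance at most $\frac38$ from $y_n$, and let $k'$ be the number given by $(*)$ for these points. The ball $B(z_n,\frac18)$ lies in $B(x_n,R)$ and has Euclidean diameter at least $\frac18$. The oscillations of both $\nu_n+kx$ and $\nu_n+k'x$ on it tend to zero, so $k'=k$. Hence $\Phi_n(y_n)-\Phi_n(z_n)\to0$, while $\Phi_n(z_n)-\Phi_n(x_n)\to0$ by assumption. This contradiction proves \eqref{eq-osc}.

Assume that $k=0$. By \eqref{eq-osc}, for large $n$ the orthogonal projection from $B(x_n,10)$ to the tangent plane at $x_n$ is a local diffeomorphism which changes lengths by a factor $1+o(1)$. All radii of $D_2$ therefore lift to curves in this ball starting at $x_n$. The lifts form a chart of radius $2$, contrary to $r(x_n)<2$.

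Assume that $k\ne0$, and put $c_n:=x_n+\nu_n(x_n)/k$. By \eqref{eq-osc} we have $\nu_n(x)-k(c_n-x)\to0$ uniformly on $B(x_n,10/|k|)$. Hence for large $n$ the radial projection from this ball to the sphere with center $c_n$ and radius $1/|k|$ is a local diffeomorphism which changes lengths by a factor $1+o(1)$. The meridians issuing from the image of $x_n$ have length $\pi/|k|$, so they lift to curves in the ball starting at $x_n$. The endpoints of the lifts depend continuously on the meridian and lie in a discrete fiber, so they coincide. The lifts thus define a continuous section over the whole sphere. Its image is open and compact, and therefore equals $\Sigma_n$. This is impossible, since $\Sigma_n$ has positive genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curv}]
A shell of positive genus is not totally umbilical, so by scaling we may assume $A_\Sigma=1$. Lemmas \ref{lem-local} and \ref{lem-radius} give $\int_{B(x,r_0/2)}|\II|^p\ddd s\le C(p)$ for every $x\in\Sigma$. Integrating over $x$ and using Fubini's theorem and \eqref{eq-ball}, we obtain
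\[
\frac{\pi r_0^2}{8}\int_\Sigma|\II|^p\ddd s\le\int_\Sigma|\II(y)|^p\,\big|B(y,\tfrac{r_0}{2})\big|\ddd s(y)\le C(p)\,|\Sigma|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Normalize a minimizing sequence by $A_{\Sigma_n}=1$ and $0\in\Sigma_n$, so that $|\Sigma_n|\to\Lambda_g$. By Theorem \ref{thm-curv} and Lemma \ref{lem-langer} a subsequence has parametrizations $f_n$ converging in $C^1$ to an immersion $f:M\to\rr^3$, and $|f|=\Lambda_g$.

Near any point of $M$ write $f_n$ and $f$ as graphs of functions $u_n$ and $u$ over one disk. Then $u_n\to u$ in $C^1$, and by Theorem \ref{thm-curv} also weakly in $W^{2,p}$ for every $p\in(2,\infty)$. Hence $P(\nabla u_n)D^2u_n$ converges weakly in $L^p$ to $P(\nabla u)D^2u$. The pointwise bound by $1$ is preserved under weak limits, so $A_f\le1$. Thus $f$ is a generalized shell with $F(f)\le\Lambda_g$. By Lemma \ref{lem-smoothing} it is a minimizer, and $F(f)=\Lambda_g$.
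\end{proof}

\section{Analysis of smooth shells}\label{sec-smooth}

A minimizer should be a minimal surface in the region where $a$ is below its maximum. The next lemma shows that such a region cannot be joined smoothly to a region where the maximum is attained.

\begin{lemma}\label{lem-slack}
Let $f$ be a generalized shell of class $C^4$ on which $a$ is not constant. Then there is a point of $M$ with $a<A_f$ and $h\ne0$.
\end{lemma}

\begin{proof}
By scaling assume $A_f=1$. The set $U:=\{a<1\}$ is open and non-empty. Suppose that $h=0$ on $U$.

Let $x\in\partial U$, so that $a(x)=1$. In graph coordinates near $x$ the function $w:=-\log a^2$ is of class $C^2$. It is non-negative and vanishes outside $U$, so its gradient vanishes outside $U$ as well. By \eqref{eq-ricci} we have $\Delta w=a^2$ at the points of $U$ near $x$, and continuity gives $\Delta w(x)=1$. Hence the Hessian of $w$ at $x$ is non-zero, and one of the partial derivatives $\partial_jw$ has a non-zero differential at $x$. Near $x$ the set $M\setminus U$ is therefore contained in the $C^1$ curve $\{\partial_jw=0\}$. It follows that $x$ is an interior point of $\overline U$.

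Thus $\overline U$ is open and closed, so $\overline U=M$ and $h\equiv0$. This is impossible, because $h\ne0$ at a point where $|f(\cdot)|$ is maximal.
\end{proof}

\begin{lemma}\label{lem-deform}
Under the assumptions of Lemma \ref{lem-slack} there is a vector field $Z\in C_c^\infty(\rr^3,\rr^3)$ whose flow $\Psi_t$ satisfies $F(\Psi_t\circ f)<F(f)$ for all small $t>0$.
\end{lemma}

\begin{proof}
The set $V:=\{a<A_f,\ h\ne0\}$ is open and non-empty. Choose $x\in V$ for which the number $n$ of preimages of $f(x)$ is smallest. Near $f(x)$ the surface consists of $n$ sheets, which are graphs over a common plane. For $y$ close to $x$ the point $f(y)$ has at least $n$ preimages, so it lies on all these sheets. Hence the sheets coincide near $f(x)$.

We can therefore find a small ball $O$ centered at $f(x)$ in which the surface is a single $C^4$ disk $\Gamma$ covered $n$ times, with $\sup_\Gamma a<A_f$. Since $h(x)\ne0$, there is $Z\in C_c^\infty(O,\rr^3)$ with $\int_\Gamma h\,\langle Z,\nu\rangle\ddd s>0$. The maps $\Psi_t\circ f$ are generalized shells, and the first variation of the area is
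\[
\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}|\Psi_t\circ f|=-2n\int_\Gamma h\,\langle Z,\nu\rangle\ddd s<0.
\]
For small $t$ one still has $a<A_f$ in $O$, and nothing changes outside $O$. Hence the area decreases while the maximum of $a$ stays the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $f$ be a minimizer of class $C^4$. By Lemma \ref{lem-deform} the function $a$ is constant, and the constant is positive because $M$ is not a sphere. The direction of the larger principal curvature is then a continuous line field on $M$. The Poincar\'e--Hopf theorem gives $g=1$.

It remains to see that $a$ is not constant on a torus of revolution. Rotational surfaces with constant $a$ are classified in \cite{LP}, but the following direct argument suffices. Parametrize the closed profile curve $(r,z)$, $r>0$, by arc length, with $r'=\cos\theta$ and $z'=\sin\theta$. The principal curvatures are $\theta'$ and $r^{-1}\sin\theta$. If their difference is a constant $c$, then multiplication by $z'$ and integration along the curve give
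\[
\oint\frac{\sin^2\theta}{r}\ddd s=\oint\theta'\sin\theta\ddd s-c\oint z'\ddd s=0.
\]
Hence $z$ is constant, which is impossible for a closed regular curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq-bp} the length of $J_\Sigma$ is $|\ep|^{-1}\sqrt{F(\Sigma)/S}$, which gives (i). As we have just seen, $a$ is not constant on a shell of genus $g\ge2$. Hence (ii) follows from Lemma \ref{lem-deform} and a dilation restoring the area. Finally, $J_\Sigma$ contains $(-|m|,|m|)$ if and only if $A_\Sigma\ge2|m|(|\ep|+|\mu|)$, which gives (iii).
\end{proof}

\section{Shells of large genus}\label{sec-genus}

For a shell of genus $g$ with $A_\Sigma=1$ the Gauss--Bonnet theorem reads
\begin{equation}\label{eq-defect}
|\Sigma|-16\pi(g-1)=\int_\Sigma\big(1-a^2+4h^2\big)\ddd s.
\end{equation}
The integrand is non-negative. We show that its mean value cannot be small.

\begin{lemma}\label{lem-defect}
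There is an absolute constant $\delta_1>0$ such that for every shell of positive genus with $A_\Sigma=1$ the right-hand side of \eqref{eq-defect} is at least $\delta_1|\Sigma|$.
\end{lemma}

\begin{proof}
Let $r_0$ be as in Lemma \ref{lem-radius}. We claim that there is an absolute constant $\delta_0>0$ with
\[
\int_{B(x,r_0)}(1-a^2+4h^2)\ddd s\ge\delta_0\quad\text{for all }x\in\Sigma.
\]
Integration over $x$ and \eqref{eq-ball} then give the lemma with $\delta_1=\delta_0/(\sqrt2\,\pi r_0^2)$.

If the claim fails, there are charts $u_n$ of radius $r_0$ on such shells with $h_n\to0$ in $L^2(D_{r_0/2})$ and $a_n^2\to1$ in $L^1(D_{r_0/2})$. By Lemma \ref{lem-local} we may assume that $u_n\to u$ on $D_{r_0/2}$, in $C^1$ and weakly in $W^{2,4}$. By \eqref{eq-graph} the limit solves the minimal surface equation, so it is smooth. Moreover,
\[
\sum_{i,j}G^{ij}(\nabla u)\,\partial_i\partial_j(u_n-u)
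=2h_nW_n+\sum_{i,j}\big(G^{ij}(\nabla u)-G^{ij}(\nabla u_n)\big)\partial_i\partial_ju_n,
\]
and the right-hand side tends to zero in $L^2(D_{r_0/2})$. The interior elliptic estimate \cite[Thm.~9.11]{GT} shows that $u_n\to u$ strongly in $W^{2,2}_{\mathrm{loc}}$. Hence $a\equiv1$ on the minimal graph of $u$, which contradicts \eqref{eq-ricci}.
\end{proof}

For the upper bound we join two parallel planes by necks on which $a\equiv1$. Each neck is a piece of one of the rotational surfaces described in \cite{LP}.

\begin{lemma}\label{lem-neck}
There are $b>1$ and an embedded annulus of revolution in $\overline{D_3}\times[-b,b]$ with the following properties. It has bounded curvatures, satisfies $a\equiv1$, and has area less than $69.29$. Its boundary consists of the circles $\partial D_3\times\{\pm b\}$, along which it is tangent to the planes $z=\pm b$.
\end{lemma}

\begin{proof}
The function $3te^{-t}$ increases on $[0,1]$ and takes the value $1$ at a point $t_0<0.62$. For $t\in[0,t_0]$ define $r$ and $\theta\in[0,\frac\pi2]$ by
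\[
r=3e^{-t},\qquad\sin\theta=3te^{-t}=r\log(3/r).
\]
Consider the profile $z(r)$ with $\mathrm{d}z/\mathrm{d}r=\tan\theta$ and $z(3e^{-t_0})=0$. It is vertical at $r=3e^{-t_0}$ and horizontal at $r=3$. Rotate it about the vertical axis and add the mirror image in the plane $z=0$. The principal curvatures of the resulting annulus are
\[
\frac{\mathrm{d}\sin\theta}{\mathrm{d}r}=t-1,\qquad\frac{\sin\theta}{r}=t,
\]
so $a\equiv1$. The length element of the profile is $\mathrm{d}\theta/(1-t)$. Hence the half-height $b$ and the area $\sigma$ are
\[
b=\int_0^{\pi/2}\frac{\sin\theta}{1-t}\ddd\theta>1,\qquad
\sigma=12\pi\int_0^{\pi/2}\frac{e^{-t}}{1-t}\ddd\theta.
\]

Since $te^{-t}=\frac13\sin\theta<\frac1e$, the Lagrange inversion formula gives
\[
\frac{e^{-t}}{1-t}=1+\sum_{n\ge2}\frac{(n-1)^n}{n!}\Big(\frac{\sin\theta}{3}\Big)^n.
\]
The coefficients are positive, and for $\theta=\frac\pi2$ the whole expression is less than $e^{-0.62}/0.38<1.42$. Therefore
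\[
\frac{e^{-t}}{1-t}\le1+\frac{\sin^2\theta}{18}+\frac{4\sin^3\theta}{81}+0.32\sin^4\theta.
\]
The mean values of $\sin^2\theta$, $\sin^3\theta$, $\sin^4\theta$ on $[0,\frac\pi2]$ are $\frac12$, $\frac4{3\pi}$, $\frac38$. The mean value of the right-hand side is thus less than $1.17$, and $\sigma<1.17\cdot6\pi^2<69.29$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\Sigma$ be a shell of genus $g$ with $A_\Sigma=1$. By \eqref{eq-defect} and Lemma \ref{lem-defect},
\[
|\Sigma|\ge16\pi(g-1)+\delta_1|\Sigma|\ge16\pi(1+\delta_1)(g-1),
\]
which is the lower bound.

For the upper bound take the triangular lattice in $\rr^2$ with side $6.01$. Its Voronoi cells have area less than $31.29$ and circumradius less than $4$. Define $R>8$ by $\pi(R-8)^2=31.29\,g$. The cells of the lattice points in $D_{R-4}$ cover $D_{R-8}$, so there are at least $g$ such points. Choose $g$ of them. The closed disks of radius $3$ around the chosen points are disjoint and lie in $D_R$.

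Let $b$ be as in Lemma \ref{lem-neck}, and consider the boundary of the $b$-neighborhood of $D_R\times\{0\}$ in $\rr^3$. It consists of two flat disks and a rim of area $O(R)$. On the rim one principal curvature equals $1/b$ and the other lies in $[0,1/b]$, for the inner normal, so $a<1$ there. For each chosen lattice point remove the two disks of radius $3$ above and below it and insert the annulus of Lemma \ref{lem-neck}.

The result is an embedded $C^{1,1}$ surface of genus $g$ with $a\le1$ almost everywhere, hence a generalized shell. Its area is at most
\[
2\pi R^2-18\pi g+69.29\,g+O(R)\le75.33\,g+C\sqrt g\le24\pi g+C\sqrt g.
\]
Lemma \ref{lem-smoothing} now gives the upper bound for $\Lambda_g$.
\end{proof}

\end{document}
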